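\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf How many spectra determine a matrix Sturm-Liouville operator?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Borg's inverse problem is studied for the $m \times m$ matrix Sturm-Liouville operator on a finite interval, not necessarily self-adjoint. It is known that $m^2+1$ spectra determine the potential and the boundary conditions. We prove that a number of spectra linear in $m$ is enough: for $m \ge 4$, the spectra of $4m-3$ generic Robin problems determine every operator. In the class of operators with a given matrix $\om$ in the eigenvalue asymptotics, we find the exact number for $m \ge 3$. Namely, $3m-2$ generic spectra determine every operator of the class, while $3m-3$ generic spectra fail to do so even in the self-adjoint case. Thus the answer is larger than the value $2m$ predicted by counting parameters.

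\vspace{1cm}

{\large \bf 1. Introduction and main results} \\

Denote by $L = L(Q,h,H)$ the boundary value problem
\begin{gather}
-Y'' + Q(x) Y = \la Y, \quad x \in (0,\pi), \label{eqv} \\
Y'(0) - hY(0) = 0, \quad Y'(\pi) + HY(\pi) = 0. \nonumber
\end{gather}
The function $Y$ takes values in $\CC^m$, the potential $Q$ is an $m \times m$ matrix with complex-valued entries from $L_2(0,\pi)$, and $h$, $H$ are complex $m \times m$ matrices. The problem is {\it self-adjoint} if $Q(x)$, $h$ and $H$ are Hermitian. As in \cite{Bond}, the notation $L \in A(\om)$ means that
$$
h + H + \frac12 \int_0^\pi Q(x)\,dx = \om .
$$

For $m=1$, the problem $L$ is determined by two spectra (G.~Borg \cite{Borg}, N.~Levinson \cite{Lev}). For $m>1$, most of the theory uses richer data, the eigenvalues together with the residues of the Weyl matrix. These data were characterized by D.~Chelkak and E.~Korotyaev \cite{CK}, by Ya.V.~Mykytyuk and N.S.~Trush \cite{MT}, and by N.~Bondarenko \cite{Bond}, whose paper also treats non-self-adjoint operators.

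Much less is known about recovery from eigenvalues alone. V.A.~Yurko \cite{Yur} proved that $m^2+1$ spectra suffice. Other theorems of Borg type are due to C.-L.~Shen \cite{Shen}, M.M.~Malamud \cite{Mal}, and T.-H.~Chang and C.-T.~Shieh \cite{CS}. To our knowledge, all earlier results valid for arbitrary potentials use a number of spectra of order $m^2$. Chelkak and Korotyaev \cite[Section~1]{CK} singled out the problem with several spectra as almost unexplored, and observed that $m^2+1$ spectra look overdetermined. Indeed, each of the $m^2$ entries of $Q$ should cost two sequences of eigenvalues, and one spectrum consists of $m$ sequences. This count suggests $2m$ spectra. We show that it gives the right order but, for generic Robin conditions, the wrong constant.

Fix $m\times m$ matrices $h_1,\dots,h_N$ and put $L_j := L(Q,h+h_j,H)$. Eigenvalues are always counted with their algebraic multiplicities.

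\medskip

{\bf Inverse Problem 1.} Given $h_1,\dots,h_N$ and the spectra of $L_1,\dots,L_N$, find $Q$, $h$ and $H$.

\medskip

Problems $L$ and $\tilde L$ are called {\it isospectral} if $L_j$ and $\tilde L_j$ have the same spectrum for each $j = \overline{1,N}$. The family $\{h_j\}$ {\it determines} $L$ if no other problem, from any class $A(\tilde\om)$, is isospectral to $L$. A statement holds for a {\it generic} family if it holds outside the zero set of a nonzero polynomial in the entries of $h_1,\dots,h_N$. In particular, it then holds on an open dense set of full measure among Hermitian families.

\begin{thm} \label{thm:1}
Let $m \ge 3$, $N \ge 3m-2$, and let $\om$ be any complex matrix. A generic family $\{h_j\}_{j=1}^N$ determines every problem $L \in A(\om)$.
\end{thm}

The number $3m-2$ cannot be decreased.

\begin{thm} \label{thm:2}
Let $m \ge 3$, $N \le 3m-3$, and let $\om$ be Hermitian. For a generic Hermitian family $\{h_j\}_{j=1}^N$, there exist isospectral self-adjoint problems $L, \tilde L \in A(\om)$ with $Q \ne \tilde Q$.
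\end{thm}

The exceptional families in Theorem~\ref{thm:1} depend on $\om$. With $m-1$ more spectra, one family serves for all problems at once.

\begin{thm} \label{thm:3}
Let $m \ge 4$ and $N \ge 4m-3$. A generic family $\{h_j\}_{j=1}^N$ determines every problem $L(Q,h,H)$.
\end{thm}

Theorems~\ref{thm:1} and~\ref{thm:3} are global. They allow multiple eigenvalues, associated functions and a non-diagonalizable $\om$. We do not know whether $4m-3$ is optimal. Note also that Theorem~\ref{thm:2} concerns generic families and Inverse Problem~1 as stated, with $h$ and $H$ among the unknowns. In our examples $h \ne \tilde h$.

The number $3m-2$ comes from a problem of linear algebra. Let $\cP$ be the space of pairs $P = (p,t)$, where $p(\mu) = p_0 + \mu p_1 + \mu^2 p_2$ is an $m\times m$ matrix polynomial and $t \in \CC$. Thus $\dim\cP = 3m^2+1$. Denote by $\cY(P)$ the set of matrices $X$ such that
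\begin{equation} \label{defY}
\tr\bigl[(\mu I - X)^{-1} p(\mu)\bigr] \equiv \mu \tr p_2 + t .
\end{equation}

\begin{thm} \label{thm:4}
Suppose that the following condition holds.

(U) There is no $P \ne 0$ such that $\om + h_j \in \cY(P)$ for all $j = \overline{1,N}$.

Then any two isospectral problems from $A(\om)$ coincide.
\end{thm}

Condition (U) concerns $N(m+1)$ linear equations with $3m^2+1$ unknowns. For $m \ge 3$, there are enough equations exactly when $N \ge 3m-2$.

{\it Section~2} contains the proof of Theorem~\ref{thm:4}. It uses limits of translates, a device going back to A.~Beurling's work on sampling \cite{Beur}. In {\it Section~3} we estimate the dimension of $\cY(P)$. In {\it Section~4} we deduce Theorems~\ref{thm:1} and~\ref{thm:3} by a dimension count of the kind used in phase retrieval \cite{CEHV}. {\it Section~5} prepares the finite-dimensional building blocks for Theorem~\ref{thm:2}. One of them comes from a topological obstruction, whose role in quantum tomography was found by T.~Heinosaari, L.~Mazzarella and M.M.~Wolf \cite{HMW}. In {\it Section~6} we assemble two Weyl matrices from these blocks and apply the characterization theorem of \cite{Bond}.

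{\bf Notation.} A tilde marks the objects related to $\tilde L$. We write $\la = \rho^2$ and $\tau = \mbox{Im}\,\rho$. The identity matrix is $I$, and $\dagger$ is the conjugate transpose. A matrix is {\it scalar} if it is a multiple of $I$, and {\it simple} if it has $m$ distinct eigenvalues.

We use the basic theorems on dimensions of fibers and intersections of complex algebraic sets (see \cite{Har}). The {\it asymptotic cone} of an affine variety of positive dimension is the cone over its points at infinity. It has the same dimension as the variety, and the highest-order terms of the equations of the variety vanish on it. The same is true for the tangent cone at a point of an irreducible variety and the lowest-order terms.

\bigskip

{\large \bf 2. Proof of Theorem 4}\\

Let $\psi(x,\la)$ and $\psi^*(x,\la)$ be the matrix solutions of \eqref{eqv} and of $-Z''+ZQ(x) = \la Z$, respectively, with the value $I$ and the derivative $-H$ at $x=\pi$. The standard asymptotic formulas read
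\begin{equation} \label{asympt}
\begin{gathered}
\psi(0,\la) = \cos\rho\pi \cdot I + O\bigl(|\rho|^{-1} e^{|\tau|\pi}\bigr), \\
\psi'(0,\la) - h\psi(0,\la) = \rho\sin\rho\pi\cdot I - \om\cos\rho\pi + o\bigl(e^{|\tau|\pi}\bigr),
\end{gathered}
\end{equation}
and similarly for $\psi^*$. The characteristic function and the Weyl matrix of $L$ are
$$
\Delta(\la) = \det\bigl(\psi'(0,\la) - h\psi(0,\la)\bigr), \quad
M(\la) = \psi(0,\la)\bigl(\psi'(0,\la) - h\psi(0,\la)\bigr)^{-1}.
$$

\begin{prop}[\cite{Yur}] \label{prop:weyl}
If $M(\la) \equiv \tilde M(\la)$, then $Q = \tilde Q$ a.e., $h = \tilde h$ and $H = \tilde H$.
\end{prop}

The eigenvalues of $L_j$ are the zeros of
\begin{equation} \label{Deltaj}
\Delta_j(\la) = \Delta(\la)\det\bigl(I - h_j M(\la)\bigr) = \det\psi(0,\la)\,\det\bigl(M^{-1}(\la) - h_j\bigr).
\end{equation}
Put $\la = n^2 + \frac{2}{\pi}\mu$. By \eqref{asympt}, as $n\to\infty$, locally uniformly in $\mu$,
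\begin{equation} \label{limit}
(-1)^n\psi(0,\la) \to I, \quad (-1)^n\psi^*(0,\la) \to I, \quad M^{-1}(\la) \to \mu I - \om .
\end{equation}

\begin{lem} \label{lem:Delta}
If $L$ and $\tilde L$ are isospectral, then $\Delta_j \equiv \tilde\Delta_j$, and the matrices $\om+h_j$ and $\tilde\om+h_j$ have the same characteristic polynomial.
\end{lem}

\begin{proof}
An entire function of order $1/2$ is determined by its zeros up to a constant factor. The factor is fixed by \eqref{asympt} as $\la\to-\infty$. The second claim follows from \eqref{Deltaj} and \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
1. Let $L,\tilde L\in A(\om)$ be isospectral. Introduce the entire function
\begin{equation} \label{defF}
F(\la) := \bigl(\tilde\psi^*\psi' - (\tilde\psi^*)'\psi + \tilde\psi^*(\tilde h - h)\psi\bigr)\big|_{x=0}
= \tilde\psi^*(0,\la)\bigl(M^{-1} - \tilde M^{-1}\bigr)\psi(0,\la).
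\end{equation}
The second equality holds because $(\tilde\psi^*)'\tilde\psi = \tilde\psi^*\tilde\psi'$. The leading terms in $F$ cancel, so $F(\la) = O(e^{2|\tau|\pi})$. By Proposition~\ref{prop:weyl}, it is enough to show that $F\equiv0$.

Assume the contrary, and put
$$
u_k(\rho) := b_k(\rho)F(\rho^2), \quad b_k(\rho) := c_k\sin^k(\rho/k), \quad k \ge 1,
$$
where $c_k>0$ is chosen so that $\sup_{\rho\in\mathbb R}\|u_k(\rho)\| = 1$. The Phragm\'en-Lindel\"of theorem gives
\begin{equation} \label{estu}
\|u_k(\rho)\| \le e^{(2\pi+1)|\tau|}.
\end{equation}
Since $u_k$ has a zero of order at least $k$ at the origin, Schwarz's lemma shows that $u_k\to0$ locally uniformly. Choose $\rho_k>0$ with $\|u_k(\rho_k)\|\ge 1/2$, and let $n_k$ be the integer part of $\rho_k$. Then $n_k\to\infty$. Along a subsequence, $u_k(n_k+\rho)$ converges locally uniformly to an entire function $u(\rho)\not\equiv0$ satisfying \eqref{estu}.

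2. We claim that $u(l) = u'(l) = u''(l) = 0$ for every integer $l$. Put $n = n_k+l$ and $\rho = (n^2+\frac2\pi\mu)^{1/2}$. As a function of $\mu$, $u_k(\rho)$ is bounded in the disc $|\mu|\le n$, uniformly in $k$. Fix $R>\max_j\|\om+h_j\|$. By Cauchy's estimates,
$$
u_k(\rho) = p^{(k)}(\mu) + O(n^{-3}), \quad |\mu|\le R,
$$
where $p^{(k)}$ is the Taylor polynomial of degree two. Let $a_k$ be its norm. The values $u_k(n)$, $u_k'(n)$, $u_k''(n)$ are $O(n^2a_k)$. So the claim is true if $n^3a_k$ has a bounded subsequence.

Suppose that $n^3a_k\to\infty$. Passing to a subsequence and using \eqref{limit} and \eqref{defF}, we get
\begin{equation} \label{limp}
a_k^{-1}b_k(\rho)\bigl(M^{-1} - \tilde M^{-1}\bigr) \to p(\mu), \quad |\mu|\le R,
\end{equation}
where $p\ne0$ is a polynomial of degree at most two. The function
$$
d_n(\mu) := 1 - \frac{\det\psi(0,\la)}{\det\tilde\psi(0,\la)}
$$
is analytic in $|\mu|\le R$ for large $n$. By Lemma~\ref{lem:Delta} and \eqref{Deltaj}, on the circle $|\mu|=R$ we have for each $j$
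$$
d_n = 1 - \frac{\det(\tilde M^{-1} - h_j)}{\det(M^{-1} - h_j)}
= \tr\bigl[(M^{-1}-h_j)^{-1}(M^{-1} - \tilde M^{-1})\bigr] + O\bigl(\|M^{-1} - \tilde M^{-1}\|^2\bigr).
$$
Here $M^{-1} - \tilde M^{-1}\to0$, because $\om=\tilde\om$. Hence \eqref{limp} yields
$$
a_k^{-1}b_k(\rho)d_n(\mu) \to \tr\bigl[(\mu I - \om - h_j)^{-1}p(\mu)\bigr]
$$
uniformly on the circle. The left-hand side is analytic in the disc and independent of $j$. Therefore the rational function on the right has no poles and is independent of $j$. Its behavior at infinity shows that it has the form $\mu\tr p_2+t$. This contradicts (U), and the claim is proved.

3. The function $u(\rho)/\sin^3\rho\pi$ is entire. Since $2\pi+1<3\pi$, it is bounded and tends to zero along the imaginary axis. Hence $u\equiv0$, a contradiction.
\end{proof}

\bigskip

{\large \bf 3. Properties of the sets $\cY(P)$}\\

From now on $m\ge3$. Expansion at $\mu=\infty$ shows that \eqref{defY} is equivalent to
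\begin{equation} \label{eqY}
\tr(p_1+p_2X) = t, \qquad \tr\bigl(p_0X^k+p_1X^{k+1}+p_2X^{k+2}\bigr) = 0, \quad k\ge0.
\end{equation}
By the Cayley-Hamilton theorem, only $k<m$ is needed. So $\cY(P)$ is given by $m+1$ equations. Let $c(P)$ be its codimension in $\CC^{m\times m}$, with $c(P)=\infty$ if it is empty. We need to know that $c(P)\ge m+1$ apart from rare exceptions.

\begin{lem} \label{lem:dim}
We have $c(P)\ge m-1$ for all $P\ne0$, and
$$
\dim\{P\colon c(P) = m-1\} \le m^2+2m-3, \qquad \dim\{P\colon c(P)\le m\} \le 2m^2+m.
$$
\end{lem}

\begin{proof}
We say that a matrix $D$ {\it annihilates} a set if $\tr(DX)=0$ on this set. The matrices annihilating a variety of codimension $c$ form a linear space of dimension at most $c$.

1. For $D\ne0$, consider the cone
$$
\cK(D) := \{X\colon \tr(DX^k) = 0 \ \text{for all}\ k\ge1\}.
$$
The projectors (idempotents) of any fixed rank between $1$ and $m-1$ span $\CC^{m\times m}$. Hence, in a generic basis, $\tr(D\Pi)\ne0$ for all diagonal projectors $\Pi\ne0,I$. If a diagonal matrix $X\in\cK(D)$ has a nonzero eigenvalue, the corresponding spectral projector $\Pi$ is a polynomial in $X$ without constant term. Then $\tr(D\Pi)=0$, and so $\Pi=I$.

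Thus, in a generic basis, all diagonal matrices in $\cK(D)$ are scalar, and they vanish if $\tr D\ne0$. Consequently, $\cK(D)$ has codimension at least $m-1$, with equality possible only if $\tr D=0$. When $\tr D=0$, every component of $\cK(D)$ is invariant under the shifts $X\mapsto X+zI$.

2. Let $P\ne0$ and $\cY(P)\ne\varnothing$. Then $p\ne0$. Let $D$ be the leading coefficient of $p$. By \eqref{eqY}, the asymptotic cone of $\cY(P)$ lies in $\cK(D)$, so $c(P)\ge m-1$.

If $c(P)=m-1$, then $\tr D=0$ and the asymptotic cone contains a component $\cK'$ of $\cK(D)$ of codimension $m-1$. Rewrite \eqref{defY} with the adjugate matrix:
$$
\tr\bigl[p(\mu)\,\mathrm{adj}(\mu I-X)\bigr] = (\mu\tr p_2+t)\det(\mu I-X).
$$
Take the terms of degree $m$ in $X$. Since $I\in\cK'$, we get $\mu\tr p_2+t\equiv0$. Now the terms of degree $m-1$ give $\tr[p(\mu)\,\mathrm{adj}\,X]=0$ on $\cK'$. Replace $X$ by $zI-X$ and take the coefficients of $z^{m-1}$ and $z^{m-2}$. They show that $\tr p(\mu)=0$ and that $p(\mu)$ annihilates $\cK'$. Hence such $P$ depend on at most $(m^2-1)+2(m-1)$ parameters.

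3. Turn to the last estimate. Let $\cY'$ be a component of $\cY(P)$ of codimension at most $m$. We may assume that $p_2\ne0$, since the remaining $P$ form a space of dimension $2m^2+1$.

Suppose first that $\cY'$ contains a scalar matrix $xI$. Then $t$ is determined by $x$ and $p$. Write $p(\mu) = D_0+(\mu-x)D_1+(\mu-x)^2D_2$. Equations \eqref{eqY} for $X-xI$ show that $\tr D_0=0$, and that on the tangent cone of $\cY'$ at $xI$
$$
\tr(D_2X) = \tr(D_1X) = 0, \qquad \tr(D_0X^k) = 0, \quad k\ge1.
$$
The case $D_0=0$ gives $2m^2+1$ parameters. If $D_0\ne0$, there are two possibilities. Either $D_1$ annihilates a component of $\cK(D_0)$ of codimension $m-1$, or $D_2$ annihilates a component of $\cK(D_0)\cap\{\tr(D_1X)=0\}$ of codimension $m$. In both cases there are at most $1+(m^2-1)+m^2+m = 2m^2+m$ parameters.

Suppose next that the asymptotic cone of $\cY'$ contains $I$. In view of the identity
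$$
(\mu I-X^{-1})^{-1} = \mu^{-1}I - \mu^{-2}(\mu^{-1}I-X)^{-1},
$$
inversion maps the invertible elements of $\cY(P)$ into $\cY(P')$, where $P' = (\mu^2p(1/\mu),\,\tr p_1-t)$. The closure of the image of $\cY'$ contains the zero matrix. So the previous case applies to $P'$, and $P\mapsto P'$ is a linear bijection.

4. In the remaining case, fix a generic basis. The projective closures of $\cY'$ and of the $m$-dimensional space of diagonal matrices intersect. By step~1 and our assumptions, a common point is finite and non-scalar. Hence there exist ranks $k_1\le\dots\le k_r$, $r\ge2$, with the following property. For a Zariski dense set of decompositions $I=\Pi_1+\dots+\Pi_r$ into projectors of these ranks, $\cY(P)$ contains a matrix $\sum x_i\Pi_i$ with distinct $x_i$.

Put $f_Z(\mu) := \tr(Zp(\mu))$, and let $d(Z) := (\tr Zp_1)^2-4\tr(Zp_0)\tr(Zp_2)$ be its discriminant. For $X=\sum x_i\Pi_i$, relation \eqref{defY} means that
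\begin{equation} \label{roots}
f_{\Pi_i}(x_i) = 0, \qquad \sum_{i=1}^r f'_{\Pi_i}(x_i) = \sigma := 2t-\tr p_1.
\end{equation}
Therefore, for some choice of signs,
\begin{equation} \label{radicals}
\pm\sqrt{d(\Pi_1)}\pm\dots\pm\sqrt{d(\Pi_r)} = \sigma.
\end{equation}
This is a Zariski closed condition, so it holds for all decompositions with the given ranks. In particular, for a fixed $p$ only finitely many $t$ are possible. It suffices to prove that $p$ belongs to one of two families:

(a) the matrices $I$, $p_0$, $p_1$, $p_2$ are linearly dependent;

(b) for every $x$, the matrix $p(x)$ is a sum of a scalar matrix and a matrix of rank at most one.

\noindent Indeed, the first family has dimension $2m^2+3$. The second has dimension at most $6m$, since $p$ is determined by three values. Neither number exceeds $2m^2+m$.

5. Assume that (a) and (b) both fail. Then no $p(x)$ is scalar, and for all but finitely many $x$ the eigenspaces of $p(x)$ have dimension at most $m-2$. So a generic vector $u$ is not an eigenvector of any $p(x)$. The vectors $p(x)u$ give a set of dimension at most one in the projective space of $\CC^m/\CC u$. A generic $k_1$-dimensional subspace containing $u$ misses this set, because $m-k_1\ge2$. Hence, for a generic $\Pi_1$, we have $(I-\Pi_1)p(x)\Pi_1\ne0$ for all $x$.

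It follows that, for a generic decomposition, $f_{\Pi_1}$ has degree two and $\Pi_ip(x)\Pi_1\ne0$ at its roots $x$, for each $i\ge2$. Choose $Z_i=\Pi_1Z_i\Pi_i$ such that $f_{Z_i}$ does not vanish at these roots. The polynomial $f_{\Pi_1}(\mu)+sf_{Z_i}(\mu)$ is irreducible in $\CC[s,\mu]$. By Gauss's lemma, its discriminant $d(\Pi_1+sZ_i)$ is not a square in $\CC[s]$. In particular, it is not constant. Note that replacing $\Pi_1,\Pi_i$ by $\Pi_1+sZ_i$, $\Pi_i-sZ_i$ gives another decomposition with the same ranks.

Put $d_1 = d(\Pi_1+sZ_2)$ and $d_2 = d(\Pi_2-sZ_2)$. By \eqref{radicals}, there is a constant $\gamma$ such that $\pm\sqrt{d_1}\pm\sqrt{d_2}=\gamma$ for infinitely many $s$. If $r=2$, we take $\gamma=\sigma$. Then $(d_1+\gamma^2-d_2)^2 = 4\gamma^2d_1$ identically in $s$, which forces $\gamma=0$ and $d_1=d_2$. Thus $d(\Pi_1)=d(\Pi_2)$ for generic decompositions, and hence for all of them.

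If $r\ge3$, this gives $d(\Pi_1+sZ_3)=d(\Pi_2)$ for all $s$, a contradiction. If $r=2$, then $\sigma=0$, and the identity $d(\Pi_1)=d(I-\Pi_1)$ says that $\tr(\Pi_1E)$ is constant, where
$$
E = (\tr p_1)\,p_1 - 2(\tr p_2)\,p_0 - 2(\tr p_0)\,p_2.
$$
So $E$ is scalar. Since (a) fails, $\tr p\equiv0$ and $f_{\Pi_2}=-f_{\Pi_1}$. For a decomposition from the dense set of step~4 with $\tr(\Pi_1p_2)\ne0$, relation \eqref{roots} now gives $\sigma = 2(x_1-x_2)\tr(\Pi_1p_2)\ne0$. This contradiction completes the proof.
\end{proof}

\bigskip

{\large \bf 4. Proof of Theorems 1 and 3}\\

Additional spectra can be discarded, so we take $N=3m-2$ and $N=4m-3$, respectively. By Lemma~\ref{lem:dim}, the set
$$
\cJ_N := \{(P,X_1,\dots,X_N)\colon P\ne0,\ X_j\in\cY(P),\ j=\overline{1,N}\}
$$
has dimension at most $Nm^2+\delta(N)$, where
\begin{equation} \label{delta}
\delta(N) := \max\bigl\{3m^2+1-N(m+1),\ \ 2m^2+m-Nm,\ \ m^2+2m-3-N(m-1)\bigr\}.
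\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For $N=3m-2$, the numbers in \eqref{delta} are $3-m$, $m(3-m)$ and $(m-1)(5-2m)$. Thus $\delta(N)\le0$. The nonempty fibers of the projection of $\cJ_N$ to the tuples $(X_j)$ have positive dimension, since $P$ can be rescaled. So the image has dimension less than $Nm^2$, and (U) holds for a generic family.

Let $\tilde L\in A(\tilde\om)$ be isospectral to $L \in A(\om)$, and suppose that $D:=\tilde\om-\om\ne0$. By Lemma~\ref{lem:Delta}, each $X=\om+h_j$ satisfies $\tr(X+D)^{k+1}=\tr X^{k+1}$ for all $k\ge1$. The asymptotic cone of this set of matrices lies in $\cK(D)$, so its codimension is at least $m-1$. Hence the families admitting some $D\ne0$ form a set of codimension at least $N(m-1)-m^2>0$. For a generic family we conclude that $\tilde\om=\om$, and Theorem~\ref{thm:4} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
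For $N=4m-3$, the numbers in \eqref{delta} are $4-m-m^2$, $4m-2m^2$ and $-3m^2+9m-6$. If $m\ge4$, they do not exceed $1-m^2$. So the triples $(\om,P,\{h_j\})$ violating (U) form a set of dimension at most $Nm^2+1$.

The nonempty fibers over $\{h_j\}$ have dimension at least two. Indeed, one can rescale $P$, and one can replace $\om$, $p(\mu)$, $t$ by $\om+zI$, $p(\mu-z)$, $t-z\tr p_2$. Hence a generic family satisfies (U) for all $\om$ simultaneously. As in the previous proof, the families admitting isospectral problems with $\om\ne\tilde\om$ lie in a set of codimension at least $N(m-1)-2m^2>0$. It remains to apply Theorem~\ref{thm:4}.
\end{proof}

\bigskip

{\large \bf 5. Local isospectrality}\\

A generic family can be extended to a larger generic one. So it is enough to prove Theorem~\ref{thm:2} for $N=3m-3$, and we fix this value from now on.

The plan is as follows. We alter finitely many terms in the partial fraction expansion of the Weyl matrix without moving the nearby eigenvalues of any $L_j$. Near $\la=n^2$, for large $n$, this perturbs the Weyl matrix by approximately $\ee C/n^2$, where $C$ is a constant matrix. The failure of (U) allows us to compensate for this perturbation by adjusting the poles and residues near each $n^2$. This section treats the two local problems.

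Let $\cJ$ be the open subset of $\cJ_N$ where all $X_j$ are simple.

\begin{lem} \label{lem:irr}
The set $\cJ$ is irreducible and projects onto the set of all tuples of simple matrices.
\end{lem}

\begin{proof}
Since $3m^2+1-N(m+1)=4$, the projection is onto, and every component of $\cJ$ has dimension at least $Nm^2+4$. By Lemma~\ref{lem:dim}, the part of $\cJ$ over a proper closed subset of $\cP$ has dimension at most
$$
Nm^2+\max\{3,\ 4m-m^2,\ (m-1)(6-2m)\} = Nm^2+3.
$$
So every component of $\cJ$ has a dense image in $\cP$. It is therefore sufficient to show that, for a generic $P$, the simple matrices in $\cY(P)$ form an irreducible set.

For a simple $X$ with eigenvalues $x_a$ and spectral projectors $\Pi_a$, the inclusion $X\in\cY(P)$ consists of $m+1$ independent linear conditions on $P$:
\begin{equation} \label{simple}
\tr\bigl(\Pi_ap(x_a)\bigr) = 0, \quad a=\overline{1,m}, \qquad \tr(p_1+p_2X)-t = 0.
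\end{equation}
Thus the pairs $(P,X)$ form an irreducible variety $\mathcal X$. The generic fiber of a dominant morphism $\mathcal X\to\cP$ is irreducible if the fiber square $\mathcal X\times_{\cP}\mathcal X$ is irreducible. This square consists of triples $(P,X,X')$, and its components have dimension at least $d := 5m^2+1-2(m+1)$. Over the pairs $(X,X')$ for which the $2m+2$ conditions are independent, it is a vector bundle of total dimension $d$. Let us show that the rest has smaller dimension.

The case $X=X'$ has codimension $m^2$ and gives $m+1<m^2$ relations. Let $X\ne X'$, and suppose that a combination of the forms \eqref{simple}, with coefficients $g_a$ and $s$, equals a similar combination for $X'$. Put $\Gamma=\sum g_a\Pi_a$. Comparing the coefficients of $t$, $p_0$, $p_1$, $p_2$, we find that $\Gamma$ commutes with both $X$ and $X'$, and
$$
X\Gamma = X'\Gamma, \qquad X^2\Gamma+sX = X'^2\Gamma+sX'.
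$$
The first equality implies $X^2\Gamma=X'^2\Gamma$, so $s=0$. Hence there are at most $m$ independent relations. If there is one, then $(X-X')\Pi_a=\Pi_a(X-X')=0$ for some $a$. This has codimension $2m-1>m$.
\end{proof}

Let $W(\mu)=\mu G-\Omega$ be a linear pencil such that $\det G\ne0$ and the matrices $X_j := G^{-1}(\Omega+h_j)$ are simple. For a small analytic matrix function $B(\mu)$, let $z(W,B)\in\CC^{Nm}$ be the vector of those zeros of
\begin{equation} \label{local1}
\det W\cdot\det\bigl(I-h_j(W^{-1}+B)\bigr) = \det\bigl((I-h_jB)W-h_j\bigr), \quad j=\overline{1,N},
\end{equation}
which lie near the eigenvalues of $X_j$. Fix a matrix $C\ne0$. For another linear pencil $\dot W$, put
$$
\Theta(W,\dot W) := \frac{d}{ds}\,z(W+s\dot W,\,sC)\Big|_{s=0}.
$$
Logarithmic differentiation of \eqref{local1} shows that the components of $\Theta$ are the residues of
\begin{equation} \label{residues}
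\tr\bigl[(W-h_j)^{-1}(WCW-\dot W)\bigr] = \tr\bigl[(\mu I-X_j)^{-1}p(\mu)\bigr], \quad p := G^{-1}(WCW-\dot W).
\end{equation}
Moreover, $\tr(p_2X_j)=\tr(C\Omega)+\tr(Ch_j)$. Thus, if $\Theta(W,\dot W)=0$ and $\tr(Ch_j)$ is independent of $j$, we obtain a point of $\cJ$ with $p_2\ne0$. Consider the following transversality condition.

\smallskip

{\it (T) The differential of $\Theta$ at $(W,\dot W)$ is surjective.}

\smallskip

This condition depends only on the resulting point of $\cJ$. Indeed, \eqref{residues} is preserved by the substitutions
\begin{gather*}
(h_j,C,W,\dot W)\mapsto(G_0^{-1}h_j,\ CG_0,\ G_0^{-1}W,\ G_0^{-1}\dot W), \\
(h_j,W,\dot W)\mapsto\bigl(h_j+\Omega_0,\ W+\Omega_0,\ \dot W+(W+\Omega_0)C(W+\Omega_0)-WCW\bigr).
\end{gather*}
They reduce the data to $h_j=X_j$, $C=p_2$, $W=\mu I$, $\dot W=-p_0-\mu p_1$.

\begin{lem} \label{lem:T}
Let $\om$ be Hermitian and $W^0:=\mu I-\om$. For a generic Hermitian family, the matrices $\om+h_j$ are simple, and there exist a Hermitian matrix $C\ne0$ and a pencil $\dot W^0$ with Hermitian coefficients such that $\tr(Ch_j)$ is independent of $j$, $\Theta(W^0,\dot W^0)=0$, and (T) holds.
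\end{lem}

\begin{proof}
1. For each $j$, replace the $m$ residues in \eqref{residues} by their first $m$ moments. This does not change the rank of the differential at a zero of $\Theta$, and it makes $\Theta$ rational. So the points with $p_2\ne0$ satisfying (T) form a Zariski open subset of $\cJ$.

Suppose that this subset is nonempty. By Lemma~\ref{lem:irr}, for generic $X_j=\om+h_j$ it meets the linear space $\{P\colon X_j\in\cY(P),\ j=\overline{1,N}\}$. For Hermitian $X_j$, this space is invariant under $(p_i,t)\mapsto(p_i^\dagger,\bar t)$, so its Hermitian elements are Zariski dense in it. Take a Hermitian $P$ in the open subset and put $C=p_2$, $\dot W^0=W^0CW^0-p$.

It remains to construct one example satisfying (T). In it, we are free to choose all the data, including complex matrices $h_j$.

2. Let $C$ be the cyclic permutation matrix with $C_{c,c+1}=1$, indices being taken modulo $m$. Consider small matrices $Z$ satisfying
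\begin{equation} \label{example}
Z_{aa}+(ZCZ)_{aa} = 0, \quad a=\overline{1,m}, \qquad \tr(CZ)=\sum_c Z_{c+1,c} = 0.
\end{equation}
They form a connected manifold. It is parametrized by a ball in the space $\mathcal L$ of matrices with zero diagonal and $\tr(CZ)=0$, the diagonal entries being of second order. For each fixed $a$, the $3m-2$ functions
\begin{equation} \label{functions}
1, \quad Z_{ab}, \quad Z_{ba}, \quad (ZCZ)_{ab}, \qquad b\ne a,
\end{equation}
are linearly independent on this manifold.

Indeed, in a vanishing combination the constant term is zero. The linear part is zero too, because $\tr(CZ)$ involves an entry outside the $a$-th row and column. The quadratic part gives $\sum_{b\ne a}\beta_b(ZCZ)_{ab}=0$ on $\mathcal L$. Take $Z\in\mathcal L$ whose only nonzero entries are the off-diagonal entries of the $a$-th row and $Z_{a+1,a}=-Z_{a,a-1}$. Then $Z_{a,a-1}\sum_{b\ne a}\beta_bZ_{ab}=0$, whence all $\beta_b=0$.

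Since $N\le3m-2$, we can choose solutions $h_1,\dots,h_N$ of \eqref{example} such that, for every $a$, the $N$ vectors of values of \eqref{functions} are linearly independent.

3. Define a linear pencil $W$ by
$$
W^{-1}(\mu) = \sum_{a=1}^m\frac{u_av_a^T}{\mu-a/\eta-o_a}.
$$
Here $u_a$ and $v_a$ are close to the coordinate vector $e_a$, the numbers $o_a$ are small, and $\eta \ne 0$ is a small parameter. Let $\dot W$ be the derivative of $W$ in a direction $(\dot u_a,\dot v_a,\dot o_a)_{a=1}^m$. For $B=sC$, the zero $\mu=a/\eta+\nu$ of \eqref{local1} is found from the equation
$$
\nu = o_a+v_a^T(I-h_jB_a)^{-1}h_ju_a, \qquad B_a := sC+\sum_{b\ne a}\frac{\eta\,u_bv_b^T}{a-b+\eta(\nu-o_b)}.
$$
So the matrices $X_j$ are simple, and $\Theta$ extends analytically to $\eta=0$. There its components are
$$
\dot o_a+\dot v_a^Th_ju_a+v_a^Th_j\dot u_a+v_a^Th_jCh_ju_a.
$$
By \eqref{example}, they vanish at $u_a=v_a=\dot u_a=e_a$, $\dot v_a=0$, $o_a=\dot o_a=0$. The partial derivatives with respect to $\dot o_a$, $\dot u_a$, $\dot v_a$, $u_a$ include all the values \eqref{functions} at $Z=h_j$. Hence the differential is surjective. By the implicit function theorem, a zero with surjective differential persists for small $\eta\ne0$.
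\end{proof}

For a Hermitian family, let $\cC$ be the real space of Hermitian matrices $Z$ such that $\tr(Zh_j)$ is independent of $j$. Call a pair of linearly independent vectors $(v,\tilde v)$ {\it admissible} if $\tilde v\tilde v^\dagger-vv^\dagger\in\cC$ and the map $(v,\tilde v)\mapsto\tilde v\tilde v^\dagger-vv^\dagger$ is transversal to $\cC$ at this pair.

\begin{lem} \label{lem:pairs}
For a generic Hermitian family and any $C\in\cC$, there exist $k_0$, admissible pairs $(v_i^0,\tilde v_i^0)$ and numbers $\theta_i^0>0$, indexed by $i=(n,q)$, $0\le n<k_0$, $q=\overline{1,m}$, with the following properties. For each $n$, both $\{v_{nq}^0\}_q$ and $\{\tilde v_{nq}^0\}_q$ are bases of $\CC^m$. The matrices $C_i^0:=\tilde v_i^0\tilde v_i^{0\dagger}-v_i^0v_i^{0\dagger}$ span $\cC$, and $C=\sum\theta_i^0C_i^0$.
\end{lem}

\begin{proof}
The complexification of $\cC$ is a generic subspace of codimension $3m-4$, so it contains an invertible matrix. The projective varieties of matrices of rank one and of rank at most two have dimensions $2m-2$ and $4m-5$. The subspace misses the first variety. By Bertini's theorem and \cite[Proposition~18.10]{Har}, its intersection with the second one is transversal and irreducible, and spans the subspace.

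This intersection contains an indefinite Hermitian matrix (cf.\ \cite{HMW}). Indeed, the spaces $\{uv^\dagger+vu^\dagger\colon u\in\CC^m\}$, $v\ne0$, form a real vector bundle of rank $2m-1$ over $\CC P^{m-1}$. It is the sum of the tangent bundle and a trivial line bundle. If every fiber met $\cC$ only at zero, the bundle would embed into a trivial bundle of rank $3m-4$, with a complement of rank $m-3$. The total Pontryagin class of the complement would be $(1+x^2)^{-m}$, where $x$ generates $H^2(\CC P^{m-1})$ (see \cite[\S15]{MS}). Its term with $x^{2k}$, $k=\lfloor(m-1)/2\rfloor$, is nonzero. This requires rank at least $2k\ge m-2$, a contradiction. So $\cC$ contains a nonzero matrix $uv^\dagger+vu^\dagger$. It has rank two, and hence signature $(1,1)$.

The map $(v,\tilde v)\mapsto\tilde v\tilde v^\dagger-vv^\dagger$ is a submersion of the independent pairs onto the matrices of signature $(1,1)$. Therefore the admissible pairs form a nonempty real-analytic manifold. Let $\mathcal N$ be a connected component. Its image is an open set of smooth real points of the irreducible intersection, so it is Zariski dense there and spans $\cC$.

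The vectors $v$ occurring in $\mathcal N$ span $\CC^m$. Otherwise, let $e^\dagger v=0$ on $\mathcal N$ with $e \ne 0$. Hyperbolic rotations of the pair $(v,\tilde v)$ preserve $\mathcal N$, so $e^\dagger\tilde v=0$ as well. Then $e^\dagger Z=0$ for all $Z\in\cC$, which is impossible. The same argument applies to $\tilde v$.

Consequently, sufficiently many generic groups of $m$ points of $\mathcal N$ have the required basis and spanning properties. Add the same groups with $v$ and $\tilde v$ interchanged. Then every element of $\cC$ is a combination with positive coefficients.
\end{proof}

Fix the objects given by Lemmas~\ref{lem:T} and~\ref{lem:pairs}, and a large $R$. Let $\mathcal H$ be the real Banach space of matrix functions $B(\mu)=B(\bar\mu)^\dagger$, analytic in $|\mu|<R$ and continuous in $|\mu|\le R$. The {\it local spectra} of $W^{-1}+B$ are the zeros of \eqref{local1} in this disc. The local spectra of $vv^\dagger/(\mu-o)+B$, $o\in\mathbb R$, are the zeros in this disc of
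\begin{equation} \label{local2}
(\mu-o)\det\Bigl(I-h_j\Bigl(\frac{vv^\dagger}{\mu-o}+B\Bigr)\Bigr) = \det(I-h_jB)\,\bigl(\mu-o-v^\dagger(I-h_jB)^{-1}h_jv\bigr).
\end{equation}
All pencils below have Hermitian coefficients.

\begin{lem} \label{lem:local}
(a) Near $(0,C,0)\in\mathcal H\times\mathcal H\times\mathbb R$, there is a Lipschitz map $(B,E,s)\mapsto(W,\dot W)$, equal to $(W^0,\dot W^0)$ at this point, such that $W^{-1}+B$ and $(W+s\dot W)^{-1}+B+sE$ have the same local spectra.

(b) Let $(v^0,\tilde v^0)$ be admissible, $o^0:=-v^{0\dagger}h_1v^0$ and $\tilde o^0:=-\tilde v^{0\dagger}h_1\tilde v^0$. Near $(0,0)\in\mathcal H\times\mathcal H$, there is a Lipschitz map $(B,\tilde B)\mapsto(v,o,\tilde v,\tilde o)$, equal to $(v^0,o^0,\tilde v^0,\tilde o^0)$ at this point, such that $vv^\dagger/(\mu-o)+B$ and $\tilde v\tilde v^\dagger/(\mu-\tilde o)+\tilde B$ have the same local spectra.
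\end{lem}

\begin{proof}
The functions \eqref{local1} and \eqref{local2} are real for real $\mu$. For parameters near the initial values, their zeros in the disc are simple, real and analytic in the parameters.

In (a), we solve the equation
$$
s^{-1}\bigl(z(W+s\dot W,B+sE)-z(W,B)\bigr) = 0
$$
in $\mathbb R^{Nm}$. The left-hand side is analytic also at $s=0$, and it equals $\Theta(W,\dot W)$ at $(B,E,s)=(0,C,0)$. Its real differential with respect to $(W,\dot W)$ is surjective, since the complexified differential is surjective by (T).

In (b), for $B=\tilde B=0$ the equations are $o+v^\dagger h_jv=\tilde o+\tilde v^\dagger h_j\tilde v$, $j=\overline{1,N}$. By admissibility, they hold at the initial point and their differential is surjective. In both cases the implicit function theorem applies.
\end{proof}

\bigskip

{\large \bf 6. Proof of Theorem 2}\\

After a unitary transform, $\om=\mbox{diag}\{\om_1,\dots,\om_m\}$. Let $I^{(q)}$ be the orthogonal projector onto $\ker(\om-\om_qI)$. We use the sufficiency part of the following characterization result.

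\begin{prop}[{\cite[Theorem~4 and Section~6]{Bond}}] \label{prop:char}
Let $\la_{nq}$ be real numbers and $\al_{nq}\ge0$ be matrices, $n\ge0$, $q=\overline{1,m}$. Suppose that equal numbers correspond to equal matrices, and that the rank of $\al_{nq}$ is the number of occurrences of $\la_{nq}$. Suppose that the sequences
$$
n\Bigl(\sqrt{\la_{nq}}-n-\frac{\om_q}{\pi n}\Bigr), \quad (I-I^{(q)})\al_{nq}, \quad
\sum_{l\colon\om_l=\om_q}\al_{nl}-\frac2\pi I^{(q)}, \quad n\Bigl(\sum_l\al_{nl}-\frac2\pi I\Bigr), \quad n \ge 1,
$$
belong to $l_2$, and that the functions $\cos(\sqrt{\la_{nq}}\,x)v$, $v\in\mathrm{Ran}\,\al_{nq}$, are complete in $L_2((0,\pi),\CC^m)$. Then there is a self-adjoint $L\in A(\om)$ with the eigenvalues $\la_{nq}$ and the Weyl matrix $\sum\al_{nq}/(\la-\la_{nq})$. In all the sums, a repeated eigenvalue is counted once.
\end{prop}

1. {\it The form of the Weyl matrices.} We choose successively a large $R$, a small $r_1$, a much smaller $r_2$, a large integer $n_0>k_0$ and a small $\ee>0$. In steps 1--3, the constants in $O(\cdot)$ do not depend on $n_0$ and $\ee$, provided that $\ee$ is small enough for the given $n_0$. The symbol $o(1)$ denotes quantities which the last two choices make arbitrarily small.

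Let the index $i=(n,q)$ run over $0\le n<n_0$, $q=\overline{1,m}$. For $k_0\le n<n_0$, put $(v_{nq}^0,\tilde v_{nq}^0):=(v_{0q}^0,\tilde v_{0q}^0)$ and $\theta_{nq}:=\sqrt\ee$. For $n<k_0$, the numbers $\theta_{nq}$ will be close to $\theta_{nq}^0$. The unknowns are:

-- the quadruples $(v_i,o_i,\tilde v_i,\tilde o_i)$ in the closed $r_2$-balls about their initial values from Lemma~\ref{lem:local}(b);

-- the pairs of pencils $W_n=\mu G_n-\Omega_n$, $\dot W_n=\mu\dot G_n-\dot\Omega_n$, $n\ge n_0$, in the closed $r_1$-ball about $(W^0,\dot W^0)$.

\noindent In the product topology, they range over a compact convex set $\mathcal B$. Put
$$
\mu_i := \frac{\la-n^2-q\sqrt\ee}{\ee\theta_i}, \qquad \mu_n := \frac\pi2(\la-n^2), \qquad s_n := \frac{\ee}{n^2},
$$
\begin{equation} \label{defM}
\begin{gathered}
M(\la) := \sum_i\frac{v_iv_i^\dagger}{\mu_i-o_i}+\sum_{n\ge n_0}W_n(\mu_n)^{-1}, \\
\tilde M(\la) := \sum_i\frac{\tilde v_i\tilde v_i^\dagger}{\mu_i-\tilde o_i}+\sum_{n\ge n_0}\bigl(W_n+s_n\dot W_n\bigr)(\mu_n)^{-1}.
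\end{gathered}
\end{equation}
The discs $|\mu_i|\le R$ and $|\mu_n|\le R$ in the $\la$-plane are disjoint, and each contains the poles of its own term. Outside its disc, a term is bounded by $K/|\mu_i|$ or $K/|\mu_n|$, with $K$ independent of $R$. Since
\begin{equation} \label{sum}
\sum_{k\ge1,\,k\ne n}\frac1{|n^2-k^2|} = O\Bigl(\frac{\ln n}{n}\Bigr),
\end{equation}
both $\|M\|$ and $\|\tilde M\|$ are at most $2K/R+o(1)$ outside the open discs. We choose $R$ so that there
\begin{equation} \label{outside}
\|h_jM(\la)\|\le\tfrac12, \quad \|h_j\tilde M(\la)\|\le\tfrac12, \quad j=\overline{1,N}.
\end{equation}

Outside the $k$-th disc,
\begin{equation} \label{far}
\begin{gathered}
W_k^{-1} = \frac{2G_k^{-1}}{\pi(\la-k^2)}+O\bigl(|\la-k^2|^{-2}\bigr), \\
(W_k+s_k\dot W_k)^{-1}-W_k^{-1} = s_k\Bigl(\frac{\Gamma_k}{\la-k^2}+O\bigl(|\la-k^2|^{-2}\bigr)\Bigr),
\end{gathered}
\end{equation}
where $\Gamma_k:=-\frac2\pi G_k^{-1}\dot G_k(G_k+s_k\dot G_k)^{-1}$. The sum of all residues of $\tilde M-M$ equals $\ee S$, where
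$$
S := \sum_i\theta_i\bigl(\tilde v_i\tilde v_i^\dagger-v_iv_i^\dagger\bigr)+\sum_{k\ge n_0}\frac{\Gamma_k}{k^2}.
$$
The terms other than those with $i=(n,q)$, $n<k_0$, contribute $o(1)$ to $S$.

We now specify $\theta=(\theta_{nq})_{n<k_0}$. Let $\Lambda\colon\cC\to\mathbb R^{mk_0}$ be a linear right inverse of the map $\theta\mapsto\sum\theta_iC_i^0$. Put $\theta=\theta^0+\Lambda Z$, and find $Z\in\cC$ from the requirement
\begin{equation} \label{proj}
\text{the orthogonal projection of $S$ onto $\cC$ equals $C$.}
\end{equation}
This is a linear equation for $Z$. Its operator differs from the identity by $O(r_2)$, and its right-hand side is $O(r_2)+o(1)$. So $\theta$ is a continuous function on $\mathcal B$ with positive components, and $S=C+O(r_2)+o(1)$.

2. {\it The fixed point.} On each disc, subtract from $M$ and $\tilde M$ the term belonging to this disc, and regard the remainders as elements of $\mathcal H$ in the local variable. Denote them by $B_i$, $\tilde B_i$ for the discs $|\mu_i|\le R$, and by $B_n$, $B_n+s_nE_n$ for the discs $|\mu_n|\le R$. Then $B_i$ and $\tilde B_i$ are $O(n_0\sqrt\ee+n_0^{-1}\ln n_0)=o(1)$.

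Let $\sum'$ denote summation over $k\ge n_0$, $k\ne n$. We use \eqref{far} together with the relations
$$
\frac{n^2}{k^2(n^2-k^2)} = \frac1{k^2}+\frac1{n^2-k^2}, \qquad
{\sum_k}'\frac{1+n^2/k^2}{(n^2-k^2)^2} = O(n^{-2}).
$$
They give, for $n\ge n_0$,
\begin{equation} \label{BE}
B_n = \frac2\pi{\sum_k}'\frac{G_k^{-1}}{n^2-k^2}+O(n^{-2}), \qquad
E_n = S+{\sum_k}'\frac{\Gamma_k}{n^2-k^2}+O(n^{-2}).
\end{equation}
By \eqref{sum}, $B_n=o(1)$ and $E_n=C+O(r_2)+o(1)$, uniformly in $n$ and on $\mathcal B$.

Apply the maps of Lemma~\ref{lem:local} to $(B_n,E_n,s_n)$ and to $(B_i,\tilde B_i)$. The new pencils lie within $O(r_2)+o(1)\le r_1$ of their initial values, and the new quadruples lie within $o(1)\le r_2$ of theirs. We obtain a map of $\mathcal B$ into itself. It is continuous, since on each disc the series converge uniformly on $\mathcal B$. By the Schauder-Tychonoff theorem it has a fixed point, which we use from now on. Then $M$ and $\tilde M$ have the same local spectra in every disc.

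3. {\it Asymptotics of the pencils.} First we show that $S=C$. Put
$$
f_j(\la) := \det\bigl(I-h_j\tilde M(\la)\bigr)\big/\det\bigl(I-h_jM(\la)\bigr).
$$
By the equality of the local spectra, the zeros and poles of $f_j$ in the discs do not depend on $j$. Hence $f_j/f_1$ is entire. It is bounded by \eqref{outside} and the maximum principle, so it is constant. As $\la\to-\infty$, we have $M\to0$ and $\la(\tilde M-M)\to\ee S$. Therefore $\la(f_j-1)\to-\ee\tr(h_jS)$. It follows that $f_j\equiv f_1$ and $S\in\cC$. Now \eqref{proj} gives $S=C$.

Put $\xi_n:=\|W_n-W^0\|+\|\dot W_n-\dot W^0\|$, the norms being those of the coefficients. Lemma~\ref{lem:local}(a), \eqref{sum} and \eqref{BE} yield $\xi_n=O(n^{-1}\ln n)$. Consequently,
$$
G_k^{-1} = I+O(k^{-1}\ln k), \qquad \Gamma_k = -\frac2\pi\dot G^0+O(k^{-1}\ln k),
$$
where $\dot G^0$ is the coefficient of $\mu$ in $\dot W^0$. Substitute this into \eqref{BE} and use the relations
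$$
\sum_{k\ge1,\,k\ne n}\frac1{n^2-k^2} = -\frac3{4n^2}, \qquad
{\sum_k}'\frac{\ln k}{k\,|n^2-k^2|} = O\Bigl(\frac{\ln^2n}{n^2}\Bigr).
$$
We arrive at the improved estimates
\begin{equation} \label{xi}
\xi_n = O\Bigl(\frac{n_0+\ln^2n}{n^2}\Bigr) \quad (n\ge2n_0), \qquad \sum_{n\ge n_0}\xi_n = O(\ln n_0).
\end{equation}
In particular, $\{n\xi_n\}\in l_2$. The same estimates hold for $W_n+s_n\dot W_n-W^0$.

4. {\it Existence of $L$ and $\tilde L$.} Let $\la_{nq}$ and $\al_{nq}$ be the poles and residues of $M$, each pole being repeated according to the rank of its residue. For $n<n_0$, the poles are real and distinct, and $\al_i=\ee\theta_iv_iv_i^\dagger$. For $n\ge n_0$,
$$
\la_{nq} = n^2+\frac2\pi\nu_{nq}, \qquad \al_{nq} = \frac2\pi G_n^{-1/2}\Pi_{nq}G_n^{-1/2},
$$
where $\nu_{nq}$ and $\Pi_{nq}$ are the eigenvalues and spectral projectors of the Hermitian matrix $G_n^{-1/2}\Omega_nG_n^{-1/2}=\om+O(\xi_n)$. The residues in the $n$-th disc add up to $\frac2\pi G_n^{-1}$. So all the asymptotic conditions of Proposition~\ref{prop:char} follow from \eqref{xi}.

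For $n\ge n_0$, let $v_{nq}$ be the images under $G_n^{-1/2}$ of an orthonormal basis of eigenvectors of this matrix. Then the functions $\cos(nx)v_{nq}$, $n\ge0$, form a Riesz basis with bounds independent of $n_0$ and $\ee$. Moreover,
$$
\sum_{n,q}\bigl\|\cos(\sqrt{\la_{nq}}\,x)-\cos nx\bigr\|^2_{L_2} = O(n_0^{-1}+\ee).
$$
Hence the functions $\cos(\sqrt{\la_{nq}}\,x)v_{nq}$ also form a Riesz basis, and so they are complete. The same reasoning applies to $\tilde M$.

By Proposition~\ref{prop:char}, $M$ and $\tilde M$ are the Weyl matrices of self-adjoint problems $L,\tilde L\in A(\om)$. By \eqref{Deltaj} and \eqref{outside}, the problems $L_j$ and $\tilde L_j$ have no eigenvalues outside the discs. In each disc, $\Delta$ differs from $\det W_n$ or $\mu_i-o_i$ by a nonvanishing factor, and similarly for $\tilde\Delta$. So the eigenvalues there are exactly the local spectra. Thus $L$ and $\tilde L$ are isospectral.

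5. {\it The potentials are different.} Let $\la=-\varkappa^2$, $\varkappa\to+\infty$. The standard relation $M^{-1}+\varkappa I\to-h$ gives
\begin{equation} \label{Mneg}
M = -\varkappa^{-1}I+\varkappa^{-2}h+o(\varkappa^{-2}),
\end{equation}
and similarly for $\tilde M$. On the other hand,
$$
\frac2\pi\sum_{k\ge n_0}\frac1{\varkappa^2+k^2} = \frac1\varkappa-\frac{2n_0-1}{\pi\varkappa^2}+o(\varkappa^{-2}).
$$
Comparing \eqref{Mneg} with \eqref{defM} and \eqref{far}, and using \eqref{xi}, we find
\begin{equation} \label{h}
h = \frac{2n_0-1}\pi I-\frac2\pi\sum_{k\ge n_0}(G_k^{-1}-I)-\ee\sum_i\theta_iv_iv_i^\dagger = \frac{2n_0}\pi I+O(\ln n_0).
\end{equation}
The second formula in \eqref{far} and the equality $S=C$ yield
\begin{equation} \label{diff}
\tilde M-M = -\frac{\ee C}{\varkappa^2}+\frac\ee{\varkappa^2}\sum_{k\ge n_0}\frac{\Gamma_k}{\varkappa^2+k^2}+o(\varkappa^{-3})
= -\frac{\ee C}{\varkappa^2}-\frac{\ee\dot G^0}{\varkappa^3}+o(\varkappa^{-3}).
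\end{equation}
In particular, $\tilde h-h=-\ee C\ne0$.

Suppose that $Q=\tilde Q$. Then the Wronskian $\tilde\psi^*\psi'-(\tilde\psi^*)'\psi$ equals $\tilde H-H$. By \eqref{defF}, $M^{-1}-\tilde M^{-1}$ differs from $\tilde h-h$ by an exponentially small term. So \eqref{Mneg} gives
$$
\tilde M-M = M\bigl(M^{-1}-\tilde M^{-1}\bigr)\tilde M = -\frac{\ee C}{\varkappa^2}+\frac{\ee(hC+C\tilde h)}{\varkappa^3}+o(\varkappa^{-3}).
$$
Together with \eqref{h} and \eqref{diff}, this implies $-\dot G^0=\frac{4n_0}{\pi}C+O(\ln n_0)$. The matrices $C\ne0$ and $\dot G^0$ were fixed before $n_0$ was chosen, so this is impossible for large $n_0$. Hence $Q\ne\tilde Q$, which finishes the proof of Theorem~\ref{thm:2}.

\end{document}
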